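\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dt}{\frac{d\tau}{\tau}}
\newcommand{\ds}{\frac{d\sigma}{\sigma}}

\title{Sharp Scattering for Systems of Wave Equations\\ on Asymptotically de Sitter Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For linear systems of wave equations on asymptotically de Sitter spacetimes, we identify the asymptotic data that correspond to Cauchy data in a given Sobolev space. The background may be large, and its compact spatial slices may have any dimension and topology. For the two model systems that Cicortas derived from the Einstein vacuum equations, we replace the known one-directional estimates by a two-sided estimate and a scattering isomorphism, at every real Sobolev order and with an optimal $L^1$ norm for the inhomogeneous terms. We extend the isomorphism to a class of systems with arbitrary indicial roots, which may vary along the boundary. This class contains the Klein--Gordon equation for every mass. An example shows that the same statement fails for general systems. We prove that scattering without loss of derivatives nevertheless holds for every system with conormal coefficients, after a pseudodifferential renormalization of the asymptotic data.
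\end{abstract}

\section{Introduction}

A solution of the wave equation $\square_{g_{dS}}\phi=0$ on de Sitter space is determined by two coefficients of its expansion at infinity. This paper concerns the exact regularity of such coefficients, for general systems and general asymptotically de Sitter backgrounds.

Our starting point is the work of Cicortas \cite{C3} on two model systems derived from the Einstein vacuum equations. On backgrounds close to de Sitter space, he estimated solutions of the first system by their asymptotic data, and solutions of the second by their Cauchy data. These estimates are the linear input of the nonlinear scattering theory in \cite{C2}. We first prove a sharp estimate in both directions for both systems. We then remove the restrictions on the form of the system.

\paragraph{Assumptions on the background spacetime.}
Let $\Sigma$ be a closed manifold of dimension $n\geq1$, and let $D=\tau\partial_\tau$. On $(0,1]\times\Sigma$ we consider a smooth metric
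\begin{equation}\label{metric}
\mathbf g=\frac{-d\tau^2+g_\tau}{\tau^2},\qquad g_\tau-g_0=O(\tau^\delta),\quad Dg_\tau=O(\tau^\delta)\quad\text{in }C^\infty(\Sigma).
\end{equation}
Here $g_\tau$ is Riemannian for $0\le\tau\le1$, and $\delta\in(0,1]$ is fixed. We write $\mathcal I^-=\{\tau=0\}$. The backgrounds of \cite{C3} satisfy \eqref{metric}. In addition they are vacuum, close to de Sitter space, and have $\Sigma=S^n$ with $n\geq4$ even. We use none of these additional properties.

The unknowns are sections of a Hermitian bundle $E\to\Sigma$ with a metric connection. Tensors on the slices are identified with tensors on $(\Sigma,g_0)$ by parallel transport in $\tau$, so that $\nabla_\tau=\partial_\tau$. Using the metric $g_0$, we define
\[\Lambda=(1+\nabla^*\nabla)^{1/2},\quad \|v\|_s=\|\Lambda^sv\|_{L^2},\quad \rho=1+\tau\Lambda,\quad \theta=\frac{\tau\Lambda}{1+\tau\Lambda},\quad \ell=1+|\log\theta|.\]

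\paragraph{The model systems.}
Both systems of \cite{C3} are instances of the following one.

\begin{definition}[Model system]
Let $\xi_+,\xi_-$ be finite collections of tensors on the slices. The model system is
\begin{equation}\label{model}
\begin{aligned}
\nabla_\tau^2\xi_++\tau^{-1}\nabla_\tau\xi_+-\Delta_{g_\tau}\xi_+&=\psi_{++}\nabla\xi_++\psi_{+-}\nabla\xi_-+F_+,\\
\nabla_\tau^2\xi_--\tau^{-1}\nabla_\tau\xi_--\Delta_{g_\tau}\xi_-&=\psi_{--}\nabla\xi_-+F_-.
\end{aligned}
\end{equation}
In \eqref{model}, $\nabla$ is the connection of $g_\tau$, and the coefficients are smooth for $\tau>0$, with $\psi-\psi(0)=O(\tau^\delta)$ in $C^\infty(\Sigma)$.
\end{definition}

In the notation of \cite{C3}, the first model system has $\xi_+=(\nabla^m\Phi_i)_{i\geq0}$ and no $\xi_-$. The second has $\xi_+=\nabla^m\Phi_0$ and $\xi_-=(\nabla^m\Phi_i)_{i\geq1}$. Let $T_0=\Delta_{g_0}+\psi_{--}(0)\nabla$. When $F=0$, we will see that in the sense of distributions
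\begin{equation}\label{modelexp}
\xi_+=2\mathcal O_+\log\tau+h_++o(1),\qquad \xi_-=\xi^0_-+\tau^2\big(2\mathcal O_-\log\tau+h_-+o(1)\big),
\end{equation}
with $4\mathcal O_-=T_0\xi_-^0$. Following \cite{C1,C3}, we set $\mathfrak h_\pm=h_\pm-2(\log\Lambda)\mathcal O_\pm$.

\paragraph{General systems.}
We also consider the equation $Pu=0$, where
\begin{equation}\label{P}
P=D^2-\tau^2g_\tau^{jk}\nabla_j\nabla_k+bD+\tau W^j\nabla_j+c.
\end{equation}
From now on $\nabla$ is independent of $\tau$. The coefficients $b,W,c$ take values in $\operatorname{End}E$, are smooth for $\tau>0$, and differ from limits $b_0,W_0,c_0$ by $O(\tau^\delta)$ in $C^\infty(\Sigma)$. We call $P$ \emph{balanced} if $b_0$ and all $W_0^j$ are skew-Hermitian. This places no condition on $c_0$.

In terms of $U=(u,Du)$ the equation reads
\[LU:=(D-B-\mathcal R)U=0,\qquad B(x)=\begin{pmatrix}0&1\\-c_0&-b_0\end{pmatrix},\]
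where $\mathcal R$ collects the terms whose coefficients vanish at $\tau=0$. The eigenvalues of $B(x)$ are the indicial roots. Let $\alpha_-$ and $\alpha_+$ be the minimum and maximum of their real parts over $\Sigma$.

In Section~\ref{sec:exp} we show that each solution has an expansion $U\sim\tau^Bf+\dots$, in which the further terms are explicit iterated integrals of the first. The distribution $f$ is the \emph{asymptotic data} of $u$, and it determines $u$. If $\alpha_-=\alpha_+$, then $f$ is simply the limit of $\tau^{-B}U$. For any $K>\max|\alpha_\pm|$ we define the space $\mathcal H^s$ by
\begin{equation}\label{Hs}
\|f\|_{\mathcal H^s}^2=\int_0^1\big\|\theta^K\rho^{-K}\tau^Bf\big\|_s^2\,\dt.
\end{equation}
One may think of $\mathcal H^s$ as a Sobolev space of order $s-B(x)$. If $B$ is parallel, then $\|f\|_{\mathcal H^s}\approx\|\Lambda^{-B}f\|_s$.

\paragraph{The main results.}
For the model system we introduce the renormalized variables
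\begin{align*}
p_+&=D\xi_+,& q_+&=\xi_+-(\log\theta)D\xi_+,\\
p_-&=\Lambda\xi_-,& q_-&=\Lambda^{-1}\big(\tau^{-2}D\xi_--(\log\theta)T_0\xi_-\big).
\end{align*}
With $X=(\rho^{-1/2}p_+,\rho^{1/2}q_+,\rho^{-1/2}p_-,\rho^{1/2}q_-)$, the energy and the inhomogeneous norm are
\[\mathcal E_s(\tau)=\|X(\tau)\|_s,\qquad \mathcal F_s(\tau)=\tau\big\|\ell\rho^{-1/2}F_+\big\|_s+\tau^{-1}\big\|\rho^{1/2}F_-\big\|_{s-1}.\]
Note that $\mathcal E_s(1)\approx\|\xi(1)\|_{s+1/2}+\|\nabla_\tau\xi(1)\|_{s-1/2}$.

\begin{theorem}[Model systems]\label{thm1}
Let $s\in\mathbb R$ and $F\in L^1_{loc}((0,1];H^{s-1/2})$. Solutions of \eqref{model} with $\mathcal E_s(1)<\infty$ have the following properties.
\begin{enumerate}
\item For all $\tau,\tau'\in(0,1]$, in either order,
\begin{equation}\label{main}
\mathcal E_s(\tau)\leq C\mathcal E_s(\tau')+C\Big|\int_{\tau'}^\tau\mathcal F_s(\sigma)\,d\sigma\Big|.
\end{equation}
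\item If $\mathcal F_s\in L^1(0,1)$, then $X$ extends continuously in $H^s$ to $\tau=0$, so that \eqref{main} holds on $[0,1]$. Every value $X(0)\in H^s$ is attained by exactly one solution.
\item If $F=0$, then \eqref{modelexp} holds, and $(\xi,\nabla_\tau\xi)|_{\tau=1}\mapsto(\mathcal O_+,\mathfrak h_+,\xi^0_-,\mathfrak h_-)$ is an isomorphism
\[H^{s+1/2}\times H^{s-1/2}\longrightarrow H^s\times H^s\times H^{s+1}\times H^{s-1}.\]
\item Whenever $\xi_-\to\xi_-^0$ and $D\xi_-\to0$ as distributions,
\[\|\xi_-^0\|_{s+1}\leq C\mathcal E_s(1)+C\int_0^1\tau\big\|\rho^{-3/2}F_-\big\|_{s+1}d\tau.\]
\end{enumerate}
The constant $C$ depends on the background only through $C^k(\Sigma)$ bounds for $g_\tau^{\pm1}$, $\psi$, $\tau^{-\delta}Dg_\tau$ and $\tau^{-\delta}(\psi-\psi(0))$, with $k=k(s,n,\delta)$.
\end{theorem}

\begin{remark}
Theorems 1.1 and 1.2 of \cite{C3} correspond to $s=1$ and $\xi=\nabla^M\Phi$, and we recover their estimates in Section~\ref{sec:compare}. Besides allowing large backgrounds and all $s$, Theorem~\ref{thm1} improves them in three ways.
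\begin{enumerate}
\item Each system is controlled in both time directions, and the set of its asymptotic data is identified exactly.
\item For the second system, the sharp space for $\Phi_i^0$ is $H^{M+2}$. The statement in \cite{C3} gives $H^{M+1}$, and the proof there gives $H^{M+3/2}$.
\item The norm $\mathcal F_s$ is optimal among norms integrated in time. An impulse at time $\sigma$ makes $X$ jump by an amount comparable to its $\mathcal F_s(\sigma)$ norm, and by \eqref{main} the resulting solution keeps this size.
\end{enumerate}
\end{remark}

The next theorem allows indicial roots that depend on $x$, cross, form Jordan blocks, or differ by integers on arbitrary subsets of $\Sigma$.

\begin{theorem}[Balanced systems]\label{thm2}
Let $P$ be balanced and $s\in\mathbb R$. For solutions of $Pu=0$, the map $(u,Du)|_{\tau=1}\mapsto f$ is an isomorphism from $H^{s+1/2}\times H^{s-1/2}$ onto $\mathcal H^s$.
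\end{theorem}

If $W_0$ is skew-Hermitian and $b_0+b_0^*=2\kappa(x)$ is scalar, the substitution $u=\tau^{-\kappa/2}v$ gives a balanced system. In particular, Theorem~\ref{thm2} applies to the Klein--Gordon equation.

\begin{corollary}[All masses]\label{cor}
Suppose that $g_\tau-g_0$ has a full asymptotic expansion in terms $\tau^j(\log\tau)^kg_{jk}$, with integers $j\geq1$ and finitely many $k$ for each $j$, which may be differentiated termwise. Let $\nu\in\mathbb C$, $\re\nu\geq0$. Solutions of $\square_{\mathbf g}\phi=(n^2/4-\nu^2)\phi$ have expansions in the terms $\tau^{n/2\pm\nu+j}(\log\tau)^k$, $j\geq 0$. Let $h_k$ be the coefficient of $\tau^{n/2+\nu}(\log\tau)^k$. Let $\phi_0$ be the coefficient of $\tau^{n/2-\nu}$ if $\nu\neq0$, and let $\phi_0=h_1$ if $\nu=0$. Then
\[(\phi,\partial_\tau\phi)|_{\tau=1}\longmapsto\Big(\phi_0,\ \sum_k(-\log\Lambda)^kh_k\Big)\]
is an isomorphism from $H^{s+1/2}\times H^{s-1/2}$ onto $H^{s+\re\nu}\times H^{s-\re\nu}$ for every $s$. This map and its inverse are Fourier integral operators.
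\end{corollary}

Vacuum metrics with a Fefferman--Graham expansion satisfy the hypothesis in all dimensions; see \cite{FG,Lei}.

Theorem~\ref{thm2} is false for general $P$. In Section~\ref{sec:counter} we show that a logarithm of a derivative is lost as soon as a term $\nabla\xi_+$ is added to the second equation of \eqref{model}. However, such losses can always be removed by a renormalization at $\mathcal I^-$, as with the passage from $h$ to $\mathfrak h$. We say that $P$ is \emph{conormal} if $D^j(g_\tau,b,W,c)$ is bounded in $C^\infty(\Sigma)$ for every $j$.

\begin{theorem}[General systems]\label{thm3}
Let $P$ be conormal, with arbitrary $b_0,W_0,c_0$. There is a pseudodifferential operator $\mathcal N$ on $E\oplus E$, with a pseudodifferential inverse, such that for all $s\in\mathbb R$ the map
\[(u,Du)|_{\tau=1}\longmapsto\mathcal Nf\]
is an isomorphism from $H^{s+1/2}\times H^{s-1/2}$ onto $H^s$. This map and its inverse are sums of two Fourier integral operators, associated with the two families of null geodesics. The isomorphism statement remains true, with the same $\mathcal N$, if the coefficients of $P$ are changed by conormal terms of size $O(\tau^\infty)$.
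\end{theorem}

\begin{remark}
Theorem~\ref{thm3} covers wave operators on spacetime tensors, such as the Lichnerowicz operator. The operator $\mathcal N$ is given by the integral \eqref{N}, and we have no closed formula for it in general. We do not claim that being balanced is necessary in Theorem~\ref{thm2}. All our results are linear, and we do not remove the smallness assumption from the nonlinear theorem of \cite{C2}.
\end{remark}

\paragraph{Previous results.}
The logarithmic renormalization in this setting is due to Cicortas, who proved the isomorphism of Corollary~\ref{cor} for the massless equation on exact de Sitter space with $n\geq4$ even \cite{C1}. For smooth $g_\tau$, Vasy \cite{Vas} obtained the correspondence between smooth data for all real masses. He proved that the scattering map is a Fourier integral operator when $2\nu$ is not an integer, and also when $2\nu$ is odd and the metric is even. He expected the Fourier integral property to persist in the remaining cases, and Corollary~\ref{cor} confirms this. See also \cite{Bas} for the fundamental solution and \cite{Ber} for Schwarzschild--de Sitter.

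Li \cite{Li} proved sharp scattering on Kasner backgrounds. Sabitbek and Shao \cite{SS} obtained sharp asymptotics and scattering for a broad class of singular systems, including degeneracies not considered here, under the restriction that the coefficients depend only on time. Theorems~\ref{thm2} and \ref{thm3} remove that restriction for the operators \eqref{P}. For the smooth theory and parametrices of Fuchsian hyperbolic operators, see \cite{Tah,BLP}.

Several tools are borrowed. Weights depending on $\tau\Lambda$ and diagonalization at high frequencies are standard for weakly hyperbolic equations; see \cite{DW} and the references in \cite{SS}. Expansions in functions of $\tau\Lambda$, whose coefficients have a regularity dictated by the exponent, come from the elliptic edge theory of \cite{Maz,Sch}. Trace spaces of variable matrix order were introduced in that theory by Krainer and Mendoza \cite{KM}.

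\subsection{Outline of the proof}

\subsubsection{A toy problem}
On the eigenspace $\Lambda=\lambda$, the equation $(D^2-\nu^2+\tau^2\Lambda^2)u=0$ is Bessel's equation in $t=\tau\lambda$. Its solutions behave like $t^{\pm\nu}$ for small $t$, with a logarithm if $\nu=0$, and have amplitude $t^{-1/2}$ for large $t$. The norm \eqref{Hs} measures the size of a solution at $t=1$. The decay between $t=1$ and $t=\lambda$ accounts for the half derivative in our theorems.

\subsubsection{The proofs of the main theorems}
We treat the two ranges of $t$ by two estimates, each of which is wasteful in the other range. An energy estimate is exact for $\tau\Lambda\geq1$, but loses a large power of $\theta$. Integrating the ordinary differential operator $D-B$ recovers the power of $\theta$, but loses powers of $\rho$. Both are exact at $\tau\Lambda\approx1$, so they can be combined without any loss. This proves Theorem~\ref{thm2} and one direction of \eqref{main}. The other direction follows by duality. For Theorem~\ref{thm3}, we factor out the half-wave propagators and show that what remains is pseudodifferential.

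\subsection{Outline of the paper}
Section~\ref{sec:energy} contains the energy estimate, and Section~\ref{sec:exp} constructs the asymptotic data. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec:model}, \ref{sec:bal} and \ref{sec:gen}.

\section{Frequency Weights}\label{sec:energy}

\textbf{Notation.} Norms and inner products without subscripts are those of $L^2(\Sigma,g_0)$. Implicit constants are independent of $\tau$ and of the solution. Solutions have Cauchy data in some Sobolev space. We use the standard well-posedness theory on compact subintervals of $(0,1]$, so it suffices to prove energy estimates for smooth functions.

\subsection{Commutation bounds}
A \emph{weight} is a positive function $w$ on $[1,\infty)$ with $|\lambda w'(\lambda)|\leq Cw(\lambda)$. It may depend on parameters, provided $C$ does not. Products of real powers of $\lambda,\rho,\theta,\ell$ are weights. We write $w$ also for $w(\Lambda)$. For a weight $\eta$, we say that an operator $T$ has \emph{size} $\eta$ if $\|wTv\|\lesssim\|w\eta v\|$ for every weight $w$.

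\begin{lemma}\label{comm}
A differential operator $T$ of order $m$ has size $\lambda^m$. If $|\varphi'|\lesssim\eta$ for a weight $\eta$, then $[\varphi(\Lambda),T]$ has size $\eta\lambda^m$. Each of these bounds involves only finitely many derivatives of the coefficients.
\end{lemma}
\begin{proof}
Let $\pi_k=\mathbf 1_{[k,k+1)}(\Lambda)$ for $k\geq1$. If $Y=\pi_kY\pi_l$ and $k\geq l+2$, then
\[Y=\int_0^\infty e^{-t\Lambda^2}[\Lambda^2,Y]e^{t\Lambda^2}dt,\qquad\text{so}\qquad\|Y\|\leq\frac{2\|[\Lambda^2,Y]\|}{l\,|k-l|}.\]
Reversing the sign of $t$ gives the same bound for $l\geq k+2$. Since $\Lambda^2$ has scalar principal symbol, the $j$-fold commutator of $\Lambda^2$ with $T$ is a differential operator of order $m+j$. By elliptic regularity, its norm on the range of $\pi_l$ is $O(l^{m+j})$. Hence
\[\|\pi_kT\pi_l\|\lesssim_jl^m(1+|k-l|)^{-j}\quad\text{for all }j.\]
A weight satisfies $w(k)/w(l)\leq(1+|k-l|)^C$. On $[k,k+1)\cup[l,l+1)$ we have $|\varphi-\varphi(l)|\lesssim\eta(l)(1+|k-l|)^{C+1}$, and subtracting $\varphi(l)$ does not change the commutator. Both claims follow from Schur's test.
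\end{proof}

\subsection{The weighted energy estimate}
For $U=(U_1,U_2)$ we write $|U|_w^2=\|\rho wU_1\|^2+\|wU_2\|^2$.

\begin{proposition}\label{energy}
There is $K_0>0$ with the following property. Let $r\in\mathbb R$, and assume one of the following:
\begin{itemize}
\item[(i)] $w=\tau^{-K}\Lambda^r$ and $\gamma=1$;
\item[(ii)] $P$ is balanced, $w=\theta^{-K}\rho^{-1/2}\Lambda^r$ and $\gamma=\rho^{-1/2}$.
\end{itemize}
Suppose that $K\geq K_0$ and $\tau'\leq\tau$, or that $K\leq-K_0$ and $\tau'\geq\tau$. If $I\subset(0,1]$ is the interval between $\tau'$ and $\tau$, then
\[|U(\tau)|_w^2+\int_I|U|^2_{\gamma w}\ds\lesssim|U(\tau')|_w^2+\int_I|LU|_{w/\gamma}^2\ds.\]
If $b_0=W_0=0$ and $c_0\in\{0,-1\}$, then $K_0$ is an absolute constant.
\end{proposition}
\begin{proof}
We replace $w$ by the equivalent weight $\tau^{-K}(R+\Lambda)^r$ in case (i), and by $\tau^{-K}(R+\Lambda)^{r-K}\rho^{K-1/2}$ in case (ii), where $R\geq1$ is chosen below. Constants $C$ are independent of $K,r,R$. Constants $C'$ may depend on $K,r$, but not on $R$. Since $\rho\leq(R^{-1}+\tau)(R+\lambda)$, in both cases
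\begin{equation}\label{wprop}
Dw=-\tfrac12w-(K-\tfrac12)\gamma^2w,\qquad|\partial_\lambda w|\leq C'w\min\big(\lambda^{-1},(R^{-1}+\tau)\rho^{-1}\big).
\end{equation}

Let $A$ be the self-adjoint operator with quadratic form $\int g_\tau^{jk}\langle\nabla_jv,\nabla_kv\rangle\,d\mathrm{vol}_{g_0}$. Let $S$ be the symmetric part of $W_0^j\nabla_j$. Set
\[H=\tau^2A+\tau S+C_*,\qquad H_0=\tau^2\nabla^*\nabla+\tau S+C_*,\]
with $C_*$ so large that both quadratic forms are comparable to $\|\rho v\|^2$. With $u=U_1$, $z=U_2+\frac12u$ and $G=LU$, we have
\[(D+\tfrac12)u=z+G_1,\qquad(D-\tfrac12)z=-Hu-b_0z+Q_0u+\mathrm{Err}+G_2+\tfrac12G_1,\]
where $Q_0=C_*-\frac14+\frac12b_0-c_0+\tau(S-W_0^j\nabla_j)$ and $\|w\,\mathrm{Err}\|\leq C'\tau^\delta|U|_w$. The operator $Q_0$ has size $\gamma^2\rho$, since it has order zero in the balanced case.

Put $v=wu$, $y=wz$, and
\[\mathsf E=\|y\|^2+\langle Hv,v\rangle\approx|U|_w^2,\qquad\mathsf B=\|\gamma y\|^2+\langle H_0\gamma v,\gamma v\rangle\approx|U|^2_{\gamma w}.\]
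Differentiation gives
\begin{align*}
\tfrac12D\mathsf E={}&-(K-\tfrac12)\big(\|\gamma y\|^2+\re\langle Hv,\gamma^2v\rangle\big)+\tfrac12\langle(DH-2H)v,v\rangle\\
&+\re\big\langle-[w,H]u-wb_0z+wQ_0u+w\,\mathrm{Err},\,y\big\rangle\\
&+\re\langle w(G_2+\tfrac12G_1),y\rangle+\re\langle Hv,wG_1\rangle.
\end{align*}
We estimate the terms using Lemma~\ref{comm}. The commutators $[\gamma,H]$ and $[w,H]$ have sizes $\tau\rho\gamma$ and $\tau\rho w$. So the bracket multiplying $K-\frac12$ equals $\mathsf B+O(\tau^\delta\mathsf E)$, and the term with $[w,H]$ is at most $C'\tau\mathsf E$. Since $DH-2H=\tau^2DA-\tau S-2C_*$, the second term is at most $C\mathsf B+C\tau^\delta\mathsf E$ in absolute value. Next,
\[|\re\langle b_0y,y\rangle|+|\langle Q_0v,y\rangle|\leq C\mathsf B,\]
because the first summand vanishes in case (ii). By \eqref{wprop}, the commutators $[w,b_0]$ and $[w,Q_0]$ contribute at most $C'(R^{-1}+\tau)\mathsf B$. Therefore
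\[\big|\tfrac12D\mathsf E+(K-\tfrac12)\mathsf B\big|\leq(C+C'R^{-1})\mathsf B+C'\tau^\delta\mathsf E+C'\mathsf B^{1/2}|G|_{w/\gamma}.\]
Take $K_0=C+3$ and then $R\geq C'$. Since $\tau^\delta$ is integrable for $d\tau/\tau$, Gronwall's inequality gives the estimate in both directions. Under the last assumption of the proposition we can take $C_*=1$. Then $S=0$ and $Q_0$ is a number, so the constant $C$ in front of $\mathsf B$ is absolute.
\end{proof}

\section{Asymptotic Expansions}\label{sec:exp}

In this section $P$ is any operator of the form \eqref{P}. We fix $s\in\mathbb R$ and $\epsilon=\delta/10$.

\subsection{Weighted spaces}
Let $Z^{a,m}$ be the Hilbert space with norm
\[\|U\|^2_{Z^{a,m}}=\int_0^1\|\theta^{-a}\rho^{-m}U\|_s^2\dt.\]
In particular $Z^{a,a}=\tau^aL^2(d\tau/\tau;H^{s-a})$. We set
\[Z^a=\bigcup_mZ^{a,m},\qquad Z=\bigcup_aZ^a,\qquad Z^\infty=\bigcap_aZ^a.\]
A map $Z^a\to Z^{a'}$ is called bounded if it sends each $Z^{a,m}$ boundedly into some $Z^{a',m'}$. The inclusions in the lemmas below come with bounds in this sense. We write $U=O_2(\tau^a)$ if $U\in Z^a$ for some choice of $s$. Equivalently, $\tau^{-a}U\in L^2(d\tau/\tau;H^r)$ for some $r$.

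Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. We abbreviate $\chi(\tau\Lambda)$ by $\chi$. This operator vanishes at $\tau=1$. The definitions and Lemma~\ref{comm} give the bounded maps
\begin{equation}\label{maps}
\chi:Z^a\to\bigcap_mZ^{a,m},\quad1-\chi:Z\to Z^\infty,\quad B:Z^{a,m}\to Z^{a,m},\quad\mathcal R:Z^{a,m}\to Z^{a+\delta,m+2}.
\end{equation}
The operator $\tau\Lambda\chi'(\tau\Lambda)$ has both of the first two properties. The next two lemmas hold for any smooth endomorphism $B$, in particular for $B=0$.

\begin{lemma}\label{cut}
Let $L'$ be $L$ or $D-B$. If $U\in Z$ and $L'U\in Z^a$, then $L'(\chi U)\in Z^{a,m}$ for every $m$.
\end{lemma}
\begin{proof}
We have $DU\in Z$. By \eqref{maps}, there is $a'$ such that $L'(\chi U)\in Z^{a',m}$ for all $m$. On the other hand, $L'(\chi U)=L'U-L'((1-\chi)U)\in Z^a$. Use the first bound where $\tau\Lambda\geq1$, and the second where $\tau\Lambda<1$.
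\end{proof}

\begin{lemma}\label{hardy}
(a) Let $U\in Z$ and $(D-B)U\in Z^a$. Let $\Pi$ be a smooth endomorphism with $\Pi t^B=O(t^{a'})$ in $C^\infty(\Sigma)$ for $t\leq1$, where $a'>a$. Then $\Pi U\in Z^a$. In particular, $U\in Z^a$ if $a<\alpha_-$.

(b) Let $p\in Z$ and $Dp\in Z^a$ with $a>0$. Then $\chi p$ is bounded in $H^s$ and converges in $H^s$ as $\tau\to0$. If the limit is zero, then $p\in Z^a$.
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{cut}, $G=(D-B)(\chi U)\in Z^{a,a}$, and
\begin{equation}\label{from1}
\chi U(\tau)=-\int_\tau^1(\tau/\sigma)^BG(\sigma)\ds.
\end{equation}
Young's convolution inequality in $\log\tau$ gives $\Pi\chi U\in Z^{a,a}$. The remaining part $\Pi(1-\chi)U$ lies in $Z^\infty$.

(b) By Lemma~\ref{cut}, $D(\chi p)\in Z^{a,-1}$. The integral $\int_0^1\theta^{2a}\rho^{-2}d\tau/\tau$ is bounded uniformly in $\lambda$. So Cauchy--Schwarz on each eigenspace of $\Lambda$ gives the bound and the convergence. If the limit vanishes, integrate $D(\chi p)\in Z^{a,a}$ from $0$ and use Young's inequality.
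\end{proof}

\begin{lemma}\label{data}
The space $\mathcal H^s$ is a Hilbert space independent of $K$, and $f\in\mathcal H^s$ if and only if $\tau^Bf\in Z$. Every distribution lies in some $\mathcal H^s$. If $B$ is parallel, then $\|f\|_{\mathcal H^s}\approx\|\Lambda^{-B}f\|_s$.
\end{lemma}
\begin{proof}
The map $f\mapsto\tau^Bf$ identifies $\mathcal H^s$ with the kernel of $D-B$ in $Z^{-K,K}$, which is closed. Suppose $U=\tau^Bf\in Z$. By Lemma~\ref{cut}, $G=(D-B)(\chi U)$ lies in every $Z^{a,a}$. Formula \eqref{from1} gives $\chi U\in Z^{-K,-K}$. Also
\[(1-\chi)U=-\int_0^\tau(\tau/\sigma)^BG(\sigma)\ds\in Z^{K,K}.\]
Indeed, the two sides differ by some $\tau^Bf'=O_2(\tau^K)$. Since $K>\alpha_+$, we have $\|f'\|_r\lesssim\tau^{-K}\|\tau^Bf'\|_r\in L^2(d\tau/\tau)$, which forces $f'=0$. Thus $U\in Z^{-K,K}$.

Any distribution has $\tau^Bf=O_2(\tau^{-K})$, so it lies in some $\mathcal H^s$. If $B$ is parallel, write $\tau^Bf=(\tau\Lambda)^B\Lambda^{-B}f$ and substitute $t=\tau\lambda$ in \eqref{Hs} on each eigenspace.
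\end{proof}

\subsection{The indicial equation}
For $a\in\mathbb R$ there is a smooth endomorphism $\Pi_a$, commuting with $B$, such that in $C^\infty(\Sigma)$
\begin{equation}\label{Pi}
t^B\Pi_a=O(t^{a-2\epsilon})\ \text{ for }t\leq1,\qquad t^B(1-\Pi_a)=O(t^{a-\epsilon})\ \text{ for }t\geq1.
\end{equation}
To construct it near a given point, choose $a'\in(a-2\epsilon,a-\epsilon)$ such that the line $\re z=a'$ avoids the spectrum of $B$ there. Take the Riesz projection onto the spectrum to the right of this line. The bounds follow from the contour integrals of $t^z(z-B)^{-1}$. Then patch with a partition of unity. Note that $\Pi_a=1$ for $a\leq\alpha_-$, and $\Pi_a=0$ for $a\geq\alpha_++2\epsilon$.

\begin{lemma}\label{green}
The operator
\[\mathcal G_aG(\tau)=\int_0^\tau(\tau/\sigma)^B\big(1-\Pi_a\chi(\sigma\Lambda)\big)G(\sigma)\ds-\int_\tau^1(\tau/\sigma)^B\Pi_a\chi(\sigma\Lambda)G(\sigma)\ds\]
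is bounded from $Z^a$ to $Z^{a-3\epsilon}$, and $(D-B)\mathcal G_aG=G$.
\end{lemma}
\begin{proof}
Write $1-\Pi_a\chi=(1-\Pi_a)\chi+(1-\chi)$. We have $\chi G\in Z^{a,a}\cap Z^{a-3\epsilon,a-3\epsilon}$, and $(1-\chi)G\in Z^{m,m}$ for some $m>\max(a,\alpha_+)$. By \eqref{Pi} and Young's inequality, the first integral lies in $Z^{a,a}+Z^{m,m}$, and the second in $Z^{a-3\epsilon,a-3\epsilon}$. The identity follows by differentiation.
\end{proof}

Thus the components that cannot be integrated from $\tau=0$ are integrated from $\tau\approx\Lambda^{-1}$. This is the general form of the replacement of $\log\tau$ by $\log(\tau\Lambda)$.

\subsection{Construction of the asymptotic data}

\begin{definition}\label{defexp}
An \emph{expansion} for $P$ is a sequence of linear maps $\mathcal A_N$, defined on distributions, with the following properties for every $s$ and $a$.
\begin{itemize}
\item[(E1)] $\mathcal A_N:\mathcal H^s\to Z$ is bounded. For large $N$, both $L\mathcal A_N$ and $\mathcal A_{N+1}-\mathcal A_N$ are bounded from $\mathcal H^s$ to $Z^a$.
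\item[(E2)] If $\tau^Bf\in Z^a$, then $\mathcal A_Nf-\tau^Bf\in Z^{a+\epsilon}$.
\end{itemize}
We say that $U$ has \emph{asymptotic data} $f$ if, for every $a$, we have $U-\mathcal A_Nf=O_2(\tau^a)$ for all large $N$.
\end{definition}

Unless stated otherwise we use the following expansion. For $j\in\mathbb Z$ let $\Theta_j=\Pi_{j\epsilon}-\Pi_{(j+1)\epsilon}$. Only finitely many $\Theta_j$ are nonzero, and their sum is $1$. Define
\begin{equation}\label{AN}
U_{j,0}=\Theta_j\tau^Bf,\qquad U_{j,k}=\mathcal G_{(j+7k)\epsilon}\mathcal RU_{j,k-1},\qquad\mathcal A_Nf=\sum_j\sum_{k=0}^NU_{j,k}.
\end{equation}

\begin{proposition}\label{expexists}
Formula \eqref{AN} defines an expansion.
\end{proposition}
\begin{proof}
By \eqref{Pi}, $t^B\Theta_j$ is $O(t^{(j-2)\epsilon})$ for $t\leq1$ and $O(t^{j\epsilon})$ for $t\geq1$. Lemma~\ref{hardy}(a) gives $U_{j,0}\in Z^{(j-3)\epsilon}$. By \eqref{maps} and Lemma~\ref{green}, $U_{j,k}\in Z^{(j+7k-3)\epsilon}$. Since $L\mathcal A_Nf=-\sum_j\mathcal RU_{j,N}$, we obtain (E1).

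Suppose that $\tau^Bf\in Z^a$. If $j\epsilon<a$, then $\|\Theta_jf\|_r\lesssim\tau^{-j\epsilon}\|\tau^Bf\|_r$, and letting $\tau\to0$ along a suitable sequence gives $\Theta_jf=0$. If $j\epsilon\geq a$, then $U_{j,k}\in Z^{a+4\epsilon}$ for $k\geq1$. This proves (E2).
\end{proof}

The next two propositions, and hence Theorem~\ref{thm2}, hold for any expansion.

\begin{proposition}\label{peel}
If $U\in Z$ and $LU\in Z^\infty$, then $U$ has unique asymptotic data $f$, and $f\in\mathcal H^s$. The data are characterized by $U-\mathcal A_Nf=O_2(\tau^K)$ for a single $K>\alpha_+$ and large $N$.
\end{proposition}
\begin{proof}
Fix $K>\alpha_+$ and take $N$ large. Suppose that $V\in Z^a$ with $a\leq K$, and that $LV\in Z^{K+1}$. Then $(D-B)V\in Z^{a+\delta}$, so $V'=\mathcal G_{a+\delta}(D-B)V\in Z^{a+\epsilon}$. The difference $V-V'$ has the form $\tau^Bf'$ and lies in $Z^a$. Thus $f'\in\mathcal H^s$, and by (E1) and (E2)
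\[V-\mathcal A_Nf'\in Z^{a+\epsilon},\qquad L(V-\mathcal A_Nf')\in Z^{K+1}.\]
Starting from $V=U$, finitely many such steps give $f\in\mathcal H^s$ with $U-\mathcal A_Nf\in Z^K$.

If $\mathcal A_Nf=O_2(\tau^K)$, then repeated use of (E2), with $s$ small enough, gives $\tau^Bf=O_2(\tau^K)$. Hence $f=0$. Together with (E1), this shows that $f$ is unique and independent of $K$ and $N$.
\end{proof}

\begin{proposition}\label{bij}
The map $u\mapsto f$ is a bijection from solutions of $Pu=0$ onto distributional sections of $E\oplus E$.
\end{proposition}
\begin{proof}
By Proposition~\ref{energy}(i) with $K=-K_0$, each solution lies in $Z$ for some $s$. So it has asymptotic data. If these vanish, then $U=O_2(\tau^{K_0})$. Hence $|U(\tau')|_w\to0$ along a sequence $\tau'\to0$, where $w=\tau^{-K_0}\Lambda^r$ for some $r$. Proposition~\ref{energy}(i) gives $U=0$.

Now let $f\in\mathcal H^s$ and $K>\max(K_0,\alpha_+)$. For large $N$, Lemma~\ref{cut} shows that
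\begin{equation}\label{G}
G=L(\chi\mathcal A_Nf)\quad\text{satisfies}\quad\|G\|_{Z^{K,m}}\lesssim_m\|f\|_{\mathcal H^s}\quad\text{for every }m.
\end{equation}
Let $V_\sigma$ solve $LV_\sigma=-\mathbf 1_{\tau>\sigma}G$ and vanish for $\tau\leq\sigma$. Apply Proposition~\ref{energy}(i) with $r=s-K$ to the differences $V_\sigma-V_{\sigma'}$. As $\sigma\to0$, we find that $V_\sigma$ converges in $Z^{K,K}$, and at each fixed time, to a solution $V$ of $LV=-G$. Then
\begin{equation}\label{sol}
U=\chi\mathcal A_Nf+V
\end{equation}
solves $LU=0$, and $U-\mathcal A_Nf\in Z^K$. So $U$ has asymptotic data $f$.
\end{proof}

\section{The Model Systems}\label{sec:model}

We first assume $\psi_{+-}=0$, treat the two equations separately, and drop the subscripts $\pm$. Parallel transport in $\tau$ differs from Lie transport by $O(\tau^\delta)$ in $C^\infty$. So the equations take the form
\[(+)\quad D^2\xi=\tau^2(T\xi+F),\qquad\qquad(-)\quad D(\tau^{-2}D\xi)=T\xi+F.\]
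Here $T=g_\tau^{jk}\nabla_j\nabla_k+\text{(lower order terms)}$, and its coefficients converge to those of an operator $T_0$ at the rate $\tau^\delta$. The adjoint $T^*$ has the same form.

In case $(-)$ we put $y=\Lambda^{-1}\tau^{-2}D\xi$ and $\widetilde T=\Lambda^{-1}T\Lambda^{-1}$, which has size $1$. When $F=0$,
\begin{equation}\label{minus}
Dp=\tau^2\Lambda^2y,\qquad Dy=\widetilde Tp,\qquad q=y-(\log\theta)\widetilde T_0p.
\end{equation}
We will use $D\log\theta=1-\theta$ and $\rho|\log\theta|\lesssim\ell\lesssim\theta^{-\epsilon}$.

\subsection{Estimates in terms of the Cauchy data}

\begin{proposition}\label{upper}
If $F=0$, then $\mathcal E_s(\tau)\lesssim\mathcal E_s(1)$, and $X$ converges in $H^s$ as $\tau\to0$.
\end{proposition}
\begin{proof}
In case $(+)$, $u=\xi$ solves $(D^2-\tau^2T)u=0$, and $\alpha_-=0$. In case $(-)$, $u=\xi/\tau$ solves $(D^2-1-\tau^2T)u=0$, and $\alpha_-=-1$. In the latter case $p=\theta\rho u$ and $y=(\theta\rho)^{-1}(D+1)u$. Both operators are balanced. Proposition~\ref{energy}(ii) with $K=-K_0$ and $r=s$ gives
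\begin{equation}\label{high}
\|U\|_{Z^{-K_0,1}}+\sup_\tau\|\theta^{K_0+1}X\|_s\lesssim\mathcal E_s(1).
\end{equation}
If $U\in Z^a$, then $(D-B)U\in Z^{a+2}$. So finitely many applications of Lemma~\ref{hardy}(a) give $U\in Z^{\alpha_--\epsilon}$.

In case $(+)$, it follows that $Dp=\tau^2T\xi$ and $Dq=\theta p-(\log\theta)Dp$ lie in $Z^{1-\epsilon}$.

In case $(-)$, we get $p\in Z^{-\epsilon}$. Then $Dy\in Z^{-\epsilon}$ by \eqref{minus}, and $y\in Z^{-\epsilon}$ by Lemma~\ref{hardy}(a) with $B=0$. Therefore
\begin{equation}\label{Dp}
Dp\in Z^{2-\epsilon},\qquad Dq=(\widetilde T-\widetilde T_0)p+\theta\widetilde T_0p-(\log\theta)\widetilde T_0Dp\in Z^{\delta-\epsilon}.
\end{equation}

In both cases Lemma~\ref{hardy}(b) shows that $\chi(p,q)$ is bounded by $C\mathcal E_s(1)$ and converges in $H^s$. The part $(1-\chi)X$ is bounded by \eqref{high}, and the estimate follows. Finally, $\|X-\chi(p,q)\|_s\lesssim\tau\|X\|_{s+1}$. So $X$ converges for smooth Cauchy data, and then for all data by density.
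\end{proof}

\subsection{The reverse estimates}

\begin{proposition}\label{lower}
If $F=0$, then $\mathcal E_s(1)\lesssim\mathcal E_s(\tau)$.
\end{proposition}
\begin{proof}
Let $\xi'$ be a smooth solution of the same equation with $T^*$ in place of $T$. Primes denote the associated quantities. In case $(+)$, define
\[\mathcal W=\langle D\xi,\xi'\rangle-\langle\xi,D\xi'\rangle=\langle p,q'\rangle-\langle q,p'\rangle.\]
In case $(-)$, define
\[\mathcal W=\langle p,y'\rangle-\langle y,p'\rangle=\langle p,q'\rangle-\langle q,p'\rangle+\langle[\widetilde T_0,\log\theta]p,p'\rangle.\]
In both cases $D\mathcal W=0$. Since $\partial_\lambda\log\theta=(\lambda\rho)^{-1}$, the commutator has size $\rho^{-1}$ by Lemma~\ref{comm}. Using Proposition~\ref{upper} for $\xi'$, we get
\[|\mathcal W|\lesssim\mathcal E_s(\tau)\mathcal E'_{-s}(\tau)\lesssim\mathcal E_s(\tau)\mathcal E'_{-s}(1).\]
At $\tau=1$ we have $\mathcal W=\pm(\langle D\xi,\xi'\rangle-\langle\xi,D\xi'\rangle)$. This is a perfect pairing between $H^{s+1/2}\times H^{s-1/2}$ and $H^{-s+1/2}\times H^{-s-1/2}$. Take the supremum over all $\xi'$ with $\mathcal E'_{-s}(1)\leq1$.
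\end{proof}

\subsection{The proof of Theorem~\ref{thm1}}

\paragraph{The inhomogeneous estimate.}
Let $\mathbf S(\tau,\sigma)$ send $X(\sigma)$ to $X(\tau)$ when $F=0$. By Propositions~\ref{upper} and \ref{lower}, these operators are uniformly bounded on $H^s$. Their strong limits $\mathbf S(0,\sigma)$ exist and are bounded below. Duhamel's formula reads
\[X(\tau)=\mathbf S(\tau,\tau')X(\tau')+\int_{\tau'}^\tau\mathbf S(\tau,\sigma)\widehat F(\sigma)d\sigma.\]
Here $\widehat F=\sigma(\rho^{-1/2}F,-\rho^{1/2}(\log\theta)F)$ in case $(+)$, and $\widehat F=\sigma^{-1}(0,\rho^{1/2}\Lambda^{-1}F)$ in case $(-)$. In both cases $\|\widehat F\|_s\approx\mathcal F_s$. This proves \eqref{main}. If $\mathcal F_s\in L^1$, dominated convergence gives continuity at $\tau=0$, and the integral from $0$ defines a solution with $X(0)=0$.

\paragraph{Existence for given asymptotic data.}
Let $F=0$. In a low Sobolev norm, Proposition~\ref{upper} gives $D^2\xi=O(\tau)$ in case $(+)$, and $D(\tau^{-2}D\xi)=T_0\xi^0+O(\tau^\delta)$ in case $(-)$. Integration gives \eqref{modelexp} and the corresponding expansions of $D\xi$. It follows that
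\[X(0)=\big(2\mathcal O_+,\ \mathfrak h_+,\ \Lambda\xi_-^0,\ 2\Lambda^{-1}(\mathfrak h_-+\mathcal O_-)\big),\qquad\|\mathcal O_-\|_{s-1}\lesssim\|\xi^0_-\|_{s+1}.\]
For parts 2 and 3 it remains to show that the closed range of $\mathbf S(0,1)$ is dense. Given smooth $X(0)$, the explicit terms of \eqref{modelexp} solve the equations with $F_+=O(1+|\log\tau|)$ and $F_-=O(\tau^\delta)$ in $C^\infty$. These errors have $\mathcal F_s\in L^1$. Subtracting their Duhamel integral from $0$ gives a homogeneous solution with the prescribed $X(0)$.

\paragraph{The coupling term.}
For general $\psi_{+-}$, we solve for $\xi_-$ first and include $\psi_{+-}\nabla\xi_-$ in $F_+$. By Lemma~\ref{comm},
\[\tau\|\ell\rho^{-1/2}\psi_{+-}\nabla\xi_-\|_s\lesssim\tau(1+|\log\tau|)\|\rho^{-1/2}p_-\|_s.\]
The right side is already controlled, so parts 1--3 follow.

\paragraph{The estimate for $\xi_-^0$.}
In case $(-)$, let $\xi'$ be the homogeneous adjoint solution with $p'(0)=0$ and $q'(0)=\varphi$, where $\varphi$ is smooth and $\|\varphi\|_{-s}=1$. We use the spaces $Z$ of order $-s$. By \eqref{Dp} and Lemma~\ref{hardy}(b), $p'\in Z^1$. Hence $Dy'\in Z^1$, and the same lemma bounds $\chi y'$ in $H^{-s}$. The energy bounds $(1-\chi)y'$. Integrating the first equation of \eqref{minus} gives $\|(\tau\Lambda)^{-2}p'\|_{-s}\lesssim1$. Combined with the energy, this yields
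\[\|\theta^{-2}\rho^{-1/2}p'\|_{-s}\lesssim1.\]
The same argument at all orders shows that $y'\to\varphi$ and $p'=O(\tau^2)$ in $C^\infty$. So the assumptions on $\xi$ imply $\mathcal W\to\langle\Lambda\xi^0,\varphi\rangle$. Finally,
\[|D\mathcal W|=|\langle\Lambda^{-1}F,p'\rangle|\lesssim\|\theta^2\rho^{1/2}F\|_{s-1}=\tau^2\|\rho^{-3/2}F\|_{s+1}.\]
Integrating, and taking the supremum over $\varphi$, proves part 4. \qed

\subsection{Recovering the earlier estimates}\label{sec:compare}
Take $s=1$ and $\xi=\nabla^M\Phi$, in the notation of \cite{C3}. Since $\theta^{1/2}\ell\lesssim1$, we have
\begin{equation}\label{cmp}
\begin{gathered}
\tau\|\ell\rho^{-1/2}F_+\|_1\lesssim\tau^{1/2}\|F_+\|_{1/2},\\
\tau^{1/2}\|\xi_+\|_{3/2}+\tau\|\nabla_\tau\xi_+\|_{1/2}+\|\ell^{-1}\xi_+\|_1\lesssim\mathcal E_1(\tau).
\end{gathered}
\end{equation}

For the first system, $D\xi-2\mathcal O=\int_0^\tau\sigma(T\xi+F)d\sigma$, and \eqref{cmp} gives
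\[\big\|(\tau\Lambda)^{-1/2}\chi(D\xi-2\mathcal O)\big\|_1\lesssim\sup_{\sigma\leq\tau}\mathcal E_1(\sigma)+\int_0^\tau\sigma^{1/2}\|F\|_{1/2}d\sigma.\]
As $\xi=q+(\log\theta)D\xi$, the right side bounds $\|\xi_i\|_1+\tau^{1/2}\|\nabla_\tau\xi_i\|_{1/2}$ for each component with $\mathcal O_i=0$. For the singular component it bounds $\|\xi_0\|_1$ up to $C|\log\tau|\|\mathcal O\|_1$. With \eqref{main}, these are the top order estimates of \cite[Theorem~1.1]{C3}. For $m<M$ one lowers all orders by $1/2$.

For the second system with the inhomogeneous norm of \cite{C3}, the $\xi_-$ part of the energy there is the direct estimate given by the multiplier $\Lambda\nabla_\tau\xi_-$, as in \cite[Proposition~4.1]{C3}. Lemma~\ref{comm} bounds its commutators without smallness. The remaining estimates of \cite[Theorem~1.2]{C3} follow from \eqref{main} and \eqref{cmp}, applied to $\xi_+$ alone with source $F_++\psi_{+-}\nabla\xi_-$. The case $m=0$ shows that the additional term $\|h\|^2_{L^2}$ in that theorem can be deleted.

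The operator $\log\nabla$ of \cite{C3} differs from $\log\Lambda$ by a bounded function of $\Lambda$. Its commutator with $\nabla^M$ is bounded as in \cite[Lemma~3.2]{C3}.

\section{Balanced Systems}\label{sec:bal}

\subsection{The proof of Theorem~\ref{thm2}}
Suppose the Cauchy data lie in $H^{s+1/2}\times H^{s-1/2}$. Proposition~\ref{energy}(ii) with $K=-K_0$ and $r=s$ gives $U\in Z^{-K_0,1}$. By Proposition~\ref{peel}, $f\in\mathcal H^s$.

Conversely, let $f\in\mathcal H^s$. The solution \eqref{sol} has $U(1)=V(1)$. Apply Proposition~\ref{energy}(ii) with $r=s$ to $V_\sigma$, and let $\sigma\to0$. By \eqref{G},
\[\|u(1)\|_{s+1/2}+\|Du(1)\|_{s-1/2}\lesssim\|G\|_{Z^{K,-1}}\lesssim\|f\|_{\mathcal H^s}.\]
By Proposition~\ref{bij}, $f\mapsto U(1)$ is therefore a bounded bijection between the two Hilbert spaces. Its inverse is bounded by the open mapping theorem. \qed

\subsection{The Klein--Gordon equation}\label{sec:KG}
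We prove the isomorphism in Corollary~\ref{cor} by choosing a suitable expansion. With $\phi=\tau^{n/2}u$ and $\beta=\frac12\operatorname{tr}(g_\tau^{-1}Dg_\tau)$, the equation becomes $Pu=0$, where
\[P=D^2-\nu^2+P_1,\qquad P_1=-\tau^2\Delta_{g_\tau}+\beta(D+n/2).\]
This operator is balanced. Up to remainders that vanish to any prescribed order, $P_1$ is a finite sum of $-\tau^2\Delta_{g_0}$ and terms $\tau^{i+j}(\log\tau)^kT_iD^l$. Here $j\geq1$, $l\leq 1$, and $T_i$ is a differential operator of order $i\leq2$ on $\Sigma$.

Let $\mathcal P_z$ be the space of finite sums
\[\tau^z\sum_k(\log(\tau\Lambda))^kc_k,\qquad c_k\in H^{s-\re z}.\]
It is contained in $Z^a$ for every $a<\re z$. We have $\tau^2\Delta_{g_0}:\mathcal P_z\to\mathcal P_{z+2}$. Each of the other terms maps $\mathcal P_z$ to $\mathcal P_{z+i+j}$, because $j\geq1$ leaves a spare derivative to absorb all powers of $\log\Lambda$. On polynomials in $\log(\tau\Lambda)$, the operator $D$ acts as $z+\partial$. So $D^2-\nu^2$ is invertible on $\mathcal P_z$ for $z\neq\pm\nu$. For $z=\nu\neq0$ it has a right inverse whose values have $c_0=0$.

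We start from $\tau^{-\nu}f_-+\tau^\nu f_+$ if $\nu\neq0$, and from $\log(\tau\Lambda)f_-+f_+$ if $\nu=0$. This is the first component of a general $\tau^Bf$. By Lemma~\ref{data},
\[\|f\|_{\mathcal H^s}\approx\|f_-\|_{s+\re\nu}+\|f_+\|_{s-\re\nu}.\]
Using the above inverses, solve recursively for corrections in $\mathcal P_{\pm\nu+j}$, $1\leq j\leq N$. The resulting sums, paired with their $D$-derivatives, satisfy (E1). They satisfy (E2), because each correction is at least one order above the term that generates it. By construction, the term of order $\tau^\nu$ has $c_0=f_+$. Substituting $\log\tau=\log(\tau\Lambda)-\log\Lambda$, we find
\[f_+=\sum_k(-\log\Lambda)^kh_k,\qquad f_-=\phi_0.\]
Theorem~\ref{thm2} now gives the isomorphism. The Fourier integral statement is proved in Section~\ref{sec:N}.

\subsection{A system with logarithmic loss}\label{sec:counter}
Let $g_\tau$ be the flat metric on $\Sigma=(\mathbb R/2\pi\mathbb Z)^n$, and consider
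\[\partial_\tau^2\xi_++\tau^{-1}\partial_\tau\xi_+-\Delta\xi_+=0,\qquad\partial_\tau^2\xi_--\tau^{-1}\partial_\tau\xi_--\Delta\xi_-=\partial_{x_1}\xi_+.\]
For $u=(\xi_+,\xi_-/\tau)$ this has the form \eqref{P}, with $b_0=0$ and nilpotent $W_0$. For a large integer $\lambda$, a solution is
\[\xi_+=e^{i\lambda x_1}Y_0(\lambda\tau),\qquad\xi_-=i\lambda^{-1}e^{i\lambda x_1}z(\lambda\tau),\]
where $z''-z'/t+z=Y_0$ and $z(\lambda)=z'(\lambda)=0$. Here $J_0,J_1,Y_0$ are the Bessel functions. The Cauchy data have norm comparable to $\lambda^s$ in $H^{s+1/2}\times H^{s-1/2}$.

The identities $J_0'=-J_1$ and $J_1'=J_0-J_1/t$ give $(z'J_1-zJ_0)'=J_1Y_0$. Both $J_1$ and $Y_0$ equal $\sqrt{2/(\pi t)}\sin(t-\pi/4)+O(t^{-3/2})$ for large $t$. Since $z'\to0$ as $t\to0$, we obtain
\[z(0)=\int_0^\lambda J_1Y_0\,dt=\frac{\log\lambda}{\pi}+O(1).\]
The component of $f$ for the lowest indicial root $-1$ is $(\xi_-^0,-\xi_-^0)$. Thus
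\[\|f\|_{\mathcal H^s}\gtrsim\|\xi^0_-\|_{s+1}\approx\lambda^s\log\lambda.\]
So the triangular structure cannot be dropped from Theorem~\ref{thm1}, and the hypothesis cannot be dropped from Theorem~\ref{thm2}.

\section{General Systems}\label{sec:gen}

In this section $P$ is conormal.

\textbf{Notation.} $\Psi^m$ denotes the pseudodifferential operators of order $m$ and type $(1,0)$. For a family depending on $\tau\in(0,1]$, membership in $\Psi^m$ includes uniform bounds. For $k\in\mathbb Z$ we set $\mathcal S^k=\rho^k\Psi^0$, and $\mathcal S^{-\infty}=\bigcap_k\mathcal S^k$. We write $\mathcal S_D^k$ for the families all of whose $D$-derivatives lie in $\mathcal S^k$.

\subsection{Pseudodifferential preliminaries}
Let $\Omega=(1+A)^{1/2}$, with $A$ as in the proof of Proposition~\ref{energy}, and let $J=\operatorname{diag}(1,-1)$ on $E\oplus E$. Define the block diagonal propagator $\mathcal U$ by $\partial_\tau\mathcal U=i\Omega J\mathcal U$ and $\mathcal U(0)=1$. We use three standard results.
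\begin{itemize}
\item[(P1)] The map $\varphi\mapsto\varphi(\Lambda)$ is bounded from symbols of order $m$ on $\mathbb R$ to $\Psi^m$. The operators $\Omega^{\pm1}$ lie in $\Psi^{\pm1}$, have scalar principal symbols $|\zeta|_{g_\tau}^{\pm1}$, and depend smoothly on the metric \cite{See}, \cite[Chapter~XII]{Tay}.
\item[(P2)] The blocks of $\mathcal U^{\pm1}$ are Fourier integral operators of order zero, associated with the Hamiltonian flows of $\pm|\zeta|_{g_\tau}$, and are uniformly bounded on every $H^s$. Conjugation by $\mathcal U^{\pm1}$ preserves the block diagonal families in $\Psi^m$ (Egorov's theorem) \cite[Chapter~VIII]{Tay}, \cite[Chapter~XXV]{Hor}.
\item[(P3)] A family lies in $\Psi^0$ if and only if it and all its iterated commutators with covariant derivatives $\nabla_X$ along smooth vector fields are uniformly bounded on $L^2$ \cite{Bea,CM}.
\end{itemize}
To apply (P2) up to $\tau=0$, substitute $\tau=e^{1-1/t}$. By conormality, the generator is then smooth for $t\in[0,1]$.

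Since $\rho Q\rho^{-1}=Q+\tau[\Lambda,Q]\rho^{-1}$, and similarly for $\rho^{-1}Q\rho$, we have $\mathcal S^k\mathcal S^l\subset\mathcal S^{k+l}$. Commutation with a first order operator with scalar principal symbol preserves $\mathcal S^k$. So does conjugation by a power of $\Lambda$. By (P1),
\begin{equation}\label{chiop}
\chi\in\mathcal S_D^{-\infty},\qquad1-\chi\in\tau^k\Psi^k\quad\text{for all }k\geq0.
\end{equation}
The commutator $[L,\chi]=-[L,1-\chi]$ thus lies in both $\mathcal S^{-\infty}$ and $\tau^k\Psi^{k+2}$. Multiplying it by $\chi+(1-\chi)$, we obtain
\begin{equation}\label{Lchi}
[L,\chi]\in\tau^k\Lambda^{k+2}\mathcal S^{-\infty}=\tau^k\mathcal S^{-\infty}\Lambda^{k+2}\quad\text{for all }k\geq0.
\end{equation}

\begin{lemma}\label{short}
If $Q\in\mathcal S^{-\infty}$, then $\mathcal U^{-1}Q$, $Q\mathcal U$ and $\mathcal U^{-1}Q\mathcal U$ lie in $\Psi^0$.
\end{lemma}
\begin{proof}
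By (P2),
\[\mathcal U^{-1}\nabla_X\mathcal U-\nabla_X=\int_0^\tau\mathcal U^{-1}[\nabla_X,i\Omega J]\mathcal U\,d\sigma\in\tau\Psi^1.\]
By induction, each $k$-fold commutator of $\mathcal U^{\pm1}$ with covariant derivatives has the form $\mathcal U^{\pm1}Q'=Q''\mathcal U^{\pm1}$, with block diagonal $Q',Q''\in\sum_{j\leq k}\tau^j\Psi^j\subset\mathcal S^k$. Such factors are absorbed by $Q$ and its commutators, which lie in $\mathcal S^{-\infty}$. Now apply (P3).
\end{proof}

\subsection{Decoupling the half-waves}

\begin{proposition}\label{decouple}
There is an invertible family $\Gamma\in\mathcal S_D^0$, with $\Gamma^{-1}\in\mathcal S_D^1$, such that
\[\Gamma^{-1}L\Gamma=D-i\tau\Omega J-Q-Q_\infty,\]
where $Q\in\Psi^0$ is block diagonal and $Q_\infty\in\mathcal S^{-\infty}$. For every $s$, the operator $\Gamma(1)$ is an isomorphism from $H^s\times H^s$ onto $H^{s+1}\times H^s$.
\end{proposition}
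\begin{proof}
Let $\omega=\Omega\Lambda^{-1}\rho$. Then $\omega-\tau\Omega\in\mathcal S_D^0$ and $\omega^{-1}\in\mathcal S^{-1}_D$. In the variables $V_\pm=U_2\pm i\omega U_1$, the system $LU=0$ becomes
\[DV_\pm=\pm i\tau\Omega V_\pm+Q_{\pm+}V_++Q_{\pm-}V_-,\]
with all four blocks in $\mathcal S_D^0$. Replace $V_+$ by $V_++YV_-$, where $Y\in\mathcal S^{-1}_D$. This change of variables is invertible, and it turns the upper right block into
\[e(Y)=Q_{+-}-i\tau(\Omega Y+Y\Omega)+DY+YQ_{--}-Q_{++}Y-YQ_{-+}Y.\]
For $Y_j\in\mathcal S_D^{-j}$ with $j\geq1$, we have $e(Y+Y_j)=e(Y)-2i\omega Y_j$ modulo $\mathcal S_D^{-j}$. So if $e(Y)\in\mathcal S_D^{1-j}$, the choice $Y_j=(2i\omega)^{-1}e(Y)$ gives $e(Y+Y_j)\in\mathcal S_D^{-j}$. Starting from $Y=0$, this defines $Y_1,Y_2,\dots$.

The family $1-\chi(\varepsilon\tau\Lambda)$ is $O(\varepsilon)$ in $\mathcal S^1_D$. So if $\varepsilon_j\to0$ fast enough, then
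\[Y=\sum_j\big(1-\chi(\varepsilon_j\tau\Lambda)\big)Y_j\]
is an asymptotic sum of the $Y_j$, and $e(Y)\in\mathcal S_D^{-\infty}$. The same construction with $+$ and $-$ exchanged makes the lower left block lie in $\mathcal S_D^{-\infty}$. It leaves the upper right block unchanged.
\end{proof}

By (P2) and Lemma~\ref{short}, $\widetilde Q=\mathcal U^{-1}(Q+Q_\infty)\mathcal U\in\Psi^0$. Define $\Xi$ by $D\Xi=\widetilde Q\Xi$ and $\Xi(1)=1$. The solutions of $LU=0$ are then
\begin{equation}\label{factor}
U=\Gamma\mathcal U\Xi\varphi,\qquad\|\varphi\|_{s-1/2}\approx\|u(1)\|_{s+1/2}+\|Du(1)\|_{s-1/2},
\end{equation}
with $\varphi$ independent of $\tau$.

Let $C_0=\sup_\tau\|\widetilde Q\|_{L^2\to L^2}$. Then $\|\Xi(\tau)\Xi(\sigma)^{-1}\|\leq\max(\tau/\sigma,\sigma/\tau)^{C_0}$. Commute the equations for $\Xi$ and $\Xi^{-1}$ with $k$ covariant derivatives. Duhamel's formula and induction bound the resulting commutators by $C_k\tau^{-C_0}(1+|\log\tau|)^k$. By (P3),
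\begin{equation}\label{Xi}
\Xi^{\pm1}\in\tau^{-C_0-1}\Psi^0.
\end{equation}

\subsection{The proof of Theorem~\ref{thm3}}\label{sec:N}
By Proposition~\ref{bij}, the map $f\mapsto\varphi$ is a bijection on distributions. Define $\mathcal Nf=\Lambda^{-1/2}\varphi$. Once we know that $\mathcal N^{\pm1}$ are pseudodifferential, the isomorphism and Fourier integral statements follow from \eqref{factor} and (P2).

\paragraph{Expansions of operator families.}
Let $\mathcal Z^a=\bigcup_m\tau^a\Psi^m$. Composition with $\chi$ preserves $\mathcal Z^a$. Composition with $\mathcal R$ maps it to $\mathcal Z^{a+\delta}$. By \eqref{chiop}, $1-\chi$ maps it to every $\mathcal Z^{a'}$. The proof of Lemma~\ref{green}, with seminorms of $\Psi^m$ and suprema in $\tau$, therefore gives $\mathcal G_a:\mathcal Z^a\to\mathcal Z^{a-3\epsilon}$. Also $\Theta_j\tau^B\in\mathcal Z^{(j-3)\epsilon}$.

The proof of Proposition~\ref{expexists} now shows that (E1) and (E2) hold with $\mathcal Z$ in place of $Z$, when $f$ is a pseudodifferential operator. The same is true for the expansion of Section~\ref{sec:KG}, whose coefficients are compositions of differential operators and powers of $\log\Lambda$. So the argument below also completes the proof of Corollary~\ref{cor}.

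\paragraph{The operator $\mathcal N$.}
Take $K>\max(K_0,\alpha_+,C_0+1)$ and $N$ large. By \eqref{chiop} and \eqref{Lchi}, the family
\[L\chi\mathcal A_N=\chi L\mathcal A_N+[L,\chi]\mathcal A_N\]
is a sum of two elements of $\mathcal S^{-\infty}\mathcal Z^K$. Lemma~\ref{short} gives $\mathcal U^{-1}\Gamma^{-1}L\chi\mathcal A_N\in\mathcal Z^K$. Duhamel's formula for $V$ in \eqref{sol}, evaluated at $\tau=1$, reads
\begin{equation}\label{N}
\mathcal N=-\Lambda^{-1/2}\int_0^1\Xi^{-1}\mathcal U^{-1}\Gamma^{-1}L(\chi\mathcal A_N)\dt.
\end{equation}
By \eqref{Xi}, the integral converges in some $\Psi^m$.

\paragraph{The inverse.}
Let $\mathcal V=\chi\Gamma\mathcal U\Xi$. By Lemma~\ref{short} and \eqref{Xi}, $\mathcal V\in\mathcal Z^{-C_0-1}$. Using \eqref{Lchi} as well, $L\mathcal V=[L,\chi]\Gamma\mathcal U\Xi$ lies in every $\mathcal Z^a$. Apply the finite iteration in the proof of Proposition~\ref{peel} to $\mathcal V$. At each step $f'=(V-V')(1)$ is a pseudodifferential operator. We obtain a pseudodifferential operator $\mathcal M$ with $\mathcal V-\mathcal A_N\mathcal M\in\mathcal Z^K$.

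For the solution \eqref{factor}, we have $U-\mathcal V\varphi=(1-\chi)U=O_2(\tau^K)$. So its asymptotic data are $\mathcal M\varphi$, and $\mathcal N^{-1}=\mathcal M\Lambda^{1/2}$.

\paragraph{Dependence on the coefficients.}
Let $P'$ be conormal, with coefficients differing from those of $P$ by $O(\tau^\infty)$. By interpolation, the same holds for all their $D$-derivatives. Since $L'-L$ maps $Z$ to $Z^\infty$, the maps $\mathcal A_N$ are also an expansion for $P'$. We use them to define its asymptotic data.

In Proposition~\ref{decouple}, each $Y_j-Y_j'$ is $O(\tau^\infty)$ in $\mathcal S_D^{-j}$. Use the same sufficiently small $\varepsilon_j$ for both operators. Then $\Gamma-\Gamma'$ and $Q-Q'$ are $O(\tau^\infty)$ in $\Psi^0$, and $Q_\infty-Q'_\infty$ is $O(\tau^\infty)$ in $\mathcal S^{-1}$.

We claim that $\widetilde Q-\widetilde Q'=O(\tau^\infty)$ on each $H^s$. By Duhamel's formula, $\mathcal U^{\pm1}-\mathcal U'^{\pm1}=O(\tau^\infty)$ as maps $H^s\to H^{s-1}$. This handles $Q_\infty$, since $Q_\infty\in\tau^{-1}\Psi^{-1}$. For $Q$, fix $\tau$ and set $Q^\flat=\mathcal U(\tau)^{-1}Q(\tau)\mathcal U(\tau)$. Evaluating the propagators at time $\sigma$, we have
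\[\partial_\sigma\big(\mathcal U'^{-1}\mathcal UQ^\flat\mathcal U^{-1}\mathcal U'\big)=\mathcal U'^{-1}\big[i(\Omega-\Omega')J,\ \mathcal UQ^\flat\mathcal U^{-1}\big]\mathcal U'.\]
This is $O(\sigma^\infty)$ on $H^s$, because both entries of the commutator are block diagonal and $\Omega-\Omega'$ has scalar principal symbol. Integration over $(0,\tau)$ proves the claim.

By \eqref{Xi}, it follows that $D(\Xi'^{-1}\Xi)$ and $D(\Xi^{-1}\Xi')$ are $O(\tau^\infty)$ on $H^s$. So $\Xi'^{-1}\Xi=\mathcal K+O(\tau^\infty)$, where $\mathcal K$ is invertible on every $H^s$. The solutions $\Gamma\mathcal U\Xi\varphi$ and $\Gamma'\mathcal U'\Xi'\mathcal K\varphi$ differ by $O(\tau^\infty)$ in a Sobolev norm, so they have the same asymptotic data. By \eqref{factor} for $P'$, the Cauchy data of the second solution have norm comparable to $\|\varphi\|_{s-1/2}=\|\mathcal Nf\|_s$. \qed

\end{document}
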